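# Long-time atom laser dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pumped atom laser is useful only if it settles into steady operation. Simulations have suggested that three-body recombination, or a large scattering length, suppresses its high frequency excitations. We prove that with spatially uniform pumping this suppression is only transient, at every pump rate and every repulsive interaction strength. We treat the full one-dimensional mean-field model, including the reservoir, the Raman coupling and the falling beam. Arbitrarily weak noise, added to any initial state, has one of two effects with probability one. Without background loss, the mean trapped population grows almost linearly in time. With any background loss, the beam goes dark: the total output up to time $T$ is $O(\ln T)$. In a simplified model with $D$ trap levels, the corresponding results are a population of order $D^{1/3}$ and an output flux $O(D^{-1/2})$.

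---

An optical laser owes its narrow line to saturable gain, which favors the mode with the least loss. The same is hoped for from its matter wave analogue. Beams have been extracted from trapped condensates [1], and condensates have been pumped [2] and maintained continuously [3]. However, the dominant losses in an atom laser depend on density, so the ground state need not be the favored mode.

Theoretical work on this question starts from the reservoir model of Kneer *et al.* [4]. Robins, Savage and Ostrovskaya [5] added three-body recombination and a falling output beam. Their simulations reached a quasi-stationary regime, in which a group of high frequency spectral peaks weakened and moved upward with increasing pump rate. They concluded that recombination helps to suppress the high frequency dynamics.

Haine *et al.* [6] pointed out that excited trap states are more spread out than the ground state, and so suffer less nonlinear loss. From simulations with two-body loss and a diffusing reservoir, they nevertheless found stability above a critical scattering length. Stability boundaries were later computed for localized pumps [7,8]. For two-dimensional polariton condensates, Keeling and Berloff [9] found that a homogeneous pump destabilizes the symmetric steady state; see also Ref. [10]. These studies use finite-time simulations or linearization about particular states. They leave open whether any regime, steady or not, is stable, and what the beam eventually does.

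In this paper we address these questions for the model of Ref. [5], without linearizing or assuming weak dissipation. The physical mechanism is the competition identified in Refs. [6,9]. The new step is to construct an almost conserved amplitude for highly excited atoms, which bounds the gain accumulated over the whole evolution.

Our main conclusion is that no pump rate or scattering length gives a stable lasing regime. The excited atoms take over the gain, and the loss per atom from recombination tends to zero on average.

The model describes a trapped field $a(x,t)$, a beam field $b(x,t)$, and a reservoir of $N_u$ atoms. In trap units,

$$
\begin{aligned}
\dot N_u&=r-\gamma_uN_u-gN_a,\qquad g=\gamma_pN_u,\\
i\partial_ta&=H_aa+F_a+\gamma_Re^{ikx}b+\tfrac i2(g-\gamma_1)a,\\
i\partial_tb&=H_bb+F_b+\gamma_Re^{-ikx}a-\tfrac i2\gamma_1b .
\end{aligned}\tag{1}
$$

Here $H_a=(p^2+x^2)/2$, $H_b=p^2/2+Gx$ and $p=-i\partial_x$. The populations are $N_a=\|a\|^2$ and $N_b=\|b\|^2$, where $\|\cdot\|$ is the $L^2$ norm. With $\rho=|a|^2+|b|^2$, the nonlinear terms are

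$$
\begin{aligned}
F_a&=(U_a|a|^2+U_{ab}|b|^2-iW)\,a,\\
F_b&=(U_b|b|^2+U_{ab}|a|^2-iW)\,b,\\
W&=\gamma_2\rho+\gamma_r(|a|^4+|b|^4).
\end{aligned}
$$

Setting $\gamma_1=\gamma_2=0$ gives exactly the equations of Ref. [5]. We also allow background loss $\gamma_1$ and two-body loss $\gamma_2$, which were the losses considered in Ref. [6].

We assume that $r,\gamma_u,\gamma_p>0$, that the remaining loss rates and the $U$'s are nonnegative, and that $\gamma_2+\gamma_r>0$. The gravitational acceleration $G$, Raman coupling $\gamma_R$ and momentum kick $k$ are arbitrary real numbers.

Fields of finite energy form the space $\Sigma$, with norm $\|u\|_\Sigma=\|u\|+\|u_x\|+\|xu\|$. We take any $N_u(0)>0$ and any $a_0,b(0)\in\Sigma$, and add noise to the trapped field:

$$
a(0)=a_0+\epsilon\sum_{n\ge1}n^{-1-\sigma}\xi_nh_n,\qquad \epsilon>0,\quad 0<\sigma<\tfrac1{10}. \tag{2}
$$

The $h_n$ are the normalized eigenfunctions of $H_a$, and the $\xi_n$ are independent standard complex Gaussians. The noise lies in $\Sigma$ almost surely. Its mean atom number and mean trap energy are both $O(\epsilon^2)$.

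Let $\Lambda(T)=\int_0^T(g-\gamma_1)\,dt$ be the accumulated net gain. Let $Q(T)$ be the net number of atoms that the Raman coupling has transferred to the beam by time $T$. An overbar denotes an average over $0\le t\le T$. The following is our central result.

**Theorem 1.** *With probability one, the solution of Eqs. (1) and (2) exists for all time and satisfies*

$$
e^{\Lambda(T)}\le T^{\nu}N_a(T)\tag{3}
$$

*for all large $T$, where $\nu$ depends only on $\sigma$. Moreover, there are constants $c,C>0$ such that the following hold for all large $T$.*

*(a) If $\gamma_1=0$, then $\overline{N_a}\ge cT/\ln T$, while the mean number of atoms in any fixed interval stays bounded.*

*(b) If $\gamma_1>0$, then*

$$
|Q(T)|\le C\ln T,\qquad \overline{N_b}\le C\,\frac{\ln T}{T},\qquad \overline{N_a}\ge\frac r{\gamma_1}-\frac{\gamma_u}{\gamma_p}-o(1).
$$

Since $\epsilon$ is arbitrary, every neighborhood of every initial state contains such solutions. Hence the model of Ref. [5] has no stable regime of bounded population, whether stationary, periodic or chaotic. With background loss, a trap pumped above threshold stays full but its mean output flux vanishes.

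The proof has four steps. We bound the atom number, then the energy, then select a suitable part of the noise, and finally follow its amplitude. Constants $C$ may depend on the parameters and the realization of the noise, but not on time or on the level $\ell$ introduced below. We write $\tau=1+T$.

Both linear propagators preserve $\Sigma$, which is an algebra in one dimension. Picard iteration therefore gives a unique solution, which continues while its norm is finite. The balance laws below are computed for smooth, rapidly decaying data. Their integrated forms extend to $\Sigma$ by continuous dependence on the data.

*First we bound the atom number.* Put $N=N_a+N_b$, and let $L=2\int W\rho\,dx$ be the nonlinear loss rate. Equations (1) give

$$
\frac d{dt}(N_u+N)=r-\gamma_uN_u-\gamma_1N-L, \tag{4}
$$

$$
\frac d{dt}\big(e^{-\Lambda}N\big)=-e^{-\Lambda}(gN_b+L). \tag{5}
$$

The reservoir equation shows that $0<g\le C$. Writing $M=N+L$, we obtain for $t\le T$

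$$
N\le C\tau,\quad e^{-\Lambda}N\le N(0),\quad \int_0^T\!M\,dt\le C\tau^2,\quad \int_0^T\!e^{-\Lambda}M\,dt\le C\tau. \tag{6}
$$

Since $\rho\le C(1+W)$ and $W\le C(\rho+\rho^2)$, we also have $\int(\rho^2+W)\,dx\le CM$.

*Second we bound the energy.* We need to know that it grows no faster than $e^{\Lambda}$ times a power of $T$. Energy estimates for a single field with three-body loss are due to Antonelli and Sparber [11]. Here we must also treat gain, gravity and the beam. Define

$$
\begin{aligned}
Y^2&=|a_x|^2+|b_x|^2+(x-G)^2|a|^2,\qquad K=\tfrac12\int Y^2dx,\\
I&=\int\big(\tfrac12U_a|a|^4+\tfrac12U_b|b|^4+U_{ab}|a|^2|b|^2\big)dx,\\
B&=\int\big(2\gamma_R\,\mathrm{Re}(a^*e^{ikx}b)-\tfrac12G^2|a|^2\big)dx,
\end{aligned}
$$

and $\mathcal E=K+I+B$. Then $0\le I\le CM$ and $|B|\le CN$. There are three contributions to $\dot{\mathcal E}$.

The conservative terms in Eqs. (1) conserve $\mathcal E+G\int x\rho\,dx$. They change $\int x\rho\,dx$ at a rate equal to the total momentum, whose modulus is at most $\sqrt{2NK}$.

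Gain and background loss contribute at most $(g-\gamma_1)K+CM$. This is at most $(g-\gamma_1)\mathcal E+CM$, with a larger $C$.

The nonlinear loss does not increase $I$, and it changes $B$ at a rate at most $CL$. It changes $K$ at the rate

$$
-\int WY^2dx-\tfrac12\int W_x\rho_x\,dx .
$$

With $s=|a|^2-|b|^2$ we have $W=\gamma_2\rho+\gamma_r(\rho^2+s^2)/2$. We also have $s_x^2\le4\rho Y^2$ and $\gamma_rs^2\le W$. Hence

$$
W_x\rho_x\ge\gamma_r(\rho\rho_x^2+ss_x\rho_x)\ge-\gamma_r\frac{s^2s_x^2}{4\rho}\ge-WY^2 .
$$

Adding the three contributions gives

$$
\dot{\mathcal E}\le(g-\gamma_1)\mathcal E+|G|\sqrt{2NK}+CM-\tfrac12\int WY^2dx .
$$

We multiply by $e^{-\Lambda}$, integrate, and use Eq. (6). The quantity $K_*=\sup_{t\le T}e^{-\Lambda}K$ then obeys $K_*\le C\tau(1+\sqrt{K_*})$. It follows that

$$
K_*+\int_0^Te^{-\Lambda}\!\int WY^2\,dx\,dt\le C\tau^2. \tag{7}
$$

The second moment $Z=\int x^2\rho\,dx$ satisfies $\dot Z\le(g-\gamma_1)Z+2\sqrt{2ZK}$, so $e^{-\Lambda}Z\le C\tau^4$. Thus for $t\le T$

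$$
e^{-\Lambda/2}\big(\|a\|_\Sigma+\|b\|_\Sigma\big)\le C\tau^2. \tag{8}
$$

In particular, the solution exists for all time.

*Third we select a part of the noise.* For $\ell=2^j$ let

$$
f(x,t)=\ell^{-1/2}\sum_{n=\ell+1}^{2\ell}\xi_n\,e^{-i(n+1/2)t}h_n(x),
$$

which solves $i\partial_tf=H_af$. Let $\varphi$ be the same sum with $h_n$ replaced by $h_{n-1}/\sqrt n$. Then $f=A^\dagger\varphi$, where $A=(x+\partial_x)/\sqrt2$. We claim that almost surely, for all large $j$,

$$
\begin{gathered}
\tfrac12\le\|f\|^2\le2,\qquad \sup_{x,t}|f|\le1,\qquad \sup_{x,t}|\varphi|\le C\ell^{-3/4}\sqrt{\ln\ell},\\
|\langle f(0),a(0)\rangle|\ge\tfrac15\,\epsilon\,\ell^{-1/2-\sigma}.
\end{gathered}\tag{9}
$$

Pointwise smallness of random Hermite sums is well known [12], and we include the short argument. It rests on

$$
P_D(x)\equiv\sum_{n<D}h_n(x)^2\le\sqrt{2D}. \tag{10}
$$

Indeed, $P_D(x)$ is the maximum of $|u(x)|^2$ over normalized combinations $u$ of these levels, and $|u(x)|^2\le\|u\|\,\|u_x\|\le\sqrt{2D}$.

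The first bound in Eq. (9) fails with probability $O(1/\ell)$, by Chebyshev's inequality. When it holds, Eq. (10) shows that $|u_t|$, $|u_x|$ and $|xu|$ are at most $\ell^2$ for $u=f,\varphi$ and large $\ell$. To find $\sup|u|$ within $O(1/\ell)$, it is then enough to sample a grid of spacing $\ell^{-3}$ in $0\le t\le4\pi$, $|x|\le\ell^3$. This grid has $O(\ell^9)$ points.

At each point, $f$ and $\varphi$ are complex Gaussians with variances at most $C\ell^{-1/2}$ and $C\ell^{-3/2}$. The squared modulus of such a variable exceeds $20\ln\ell$ times its variance with probability $\ell^{-20}$. A union bound gives the second and third estimates.

Finally, the noise contributes to $\langle f(0),a(0)\rangle$ the positive amount

$$
\epsilon\,\ell^{-1/2}\sum_{n=\ell+1}^{2\ell}n^{-1-\sigma}|\xi_n|^2\ge2^{-2-\sigma}\epsilon\,\ell^{-1/2-\sigma}.
$$

The remainder $\langle f(0),a_0\rangle$ has mean zero and variance $O(\ell^{-2})$, because $a_0\in\Sigma$. It exceeds $\ell^{-3/4}$ in modulus with probability $O(\ell^{-1/2})$. All the failure probabilities are summable in $j$, so the Borel–Cantelli lemma proves Eq. (9).

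*Fourth we follow the amplitude along $f$.* The Raman coupling is not small, but highly excited atoms are far from resonance over most of their orbit. We exploit this by dressing $f$ with a small beam component. Put

$$
R=\ell^{3/10},\qquad w=\frac2{x^2+R^2},\qquad \chi=\frac{R^2}{x^2+R^2}.
$$

The field $\beta=e^{ikx}b$ evolves with the linear Hamiltonian $\tilde H=(p-k)^2/2+Gx$. Direct calculation gives the operator identity

$$
\tilde Hw-wH_a=-1+\chi+q_0+q_1p, \tag{11}
$$

where

$$
q_0=w(Gx+k^2/2)+ikw'-w''/2,\qquad q_1=-kw-iw' .
$$

These satisfy $|q_0|\le CR^{-2}(1+|x|)$ and $|q_1|+|q_1'|\le CR^{-2}$.

The almost conserved amplitude is

$$
z(t)=e^{-\Lambda/2}\big[\langle f,a\rangle+\gamma_R\langle wf,\beta\rangle\big],
$$

with the inner product antilinear in its first argument. In its derivative, the $-1$ in Eq. (11) cancels the Raman term $\gamma_R\langle f,\beta\rangle$. This leaves

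$$
\begin{aligned}
ie^{\Lambda/2}\dot z={}&\langle f,F_a\rangle+\gamma_R\langle f,\chi\beta\rangle+\gamma_R\langle(q_0+q_1p)f,\beta\rangle\\
&+\gamma_R\big\langle wf,\;e^{ikx}F_b+\gamma_Ra-\tfrac i2g\beta\big\rangle .
\end{aligned}\tag{12}
$$

Let $\eta=\ell^{-3/5}\sqrt{\ln\ell}$. We estimate the four terms in turn, using Eq. (9).

The first equals $\langle\varphi,AF_a\rangle$. Pointwise, $|AF_a|\le C(\rho+W)(Y+|a|)$. By the Cauchy–Schwarz inequality this term is at most

$$
C\eta\,M^{1/2}\Big(K+M+\int WY^2dx\Big)^{1/2}.
$$

By Eqs. (6) and (7), its time integral with weight $e^{-\Lambda/2}$ is at most $C\eta\tau^{5/2}$.

The second equals $\gamma_R\langle\varphi,A(\chi\beta)\rangle$. Since $\|\chi\|+\|\chi'\|\le CR^{1/2}$, it is at most $C\sup|\varphi|\,R^{1/2}\|b\|_\Sigma\le C\eta\|b\|_\Sigma$.

The third is at most $CR^{-2}\|b\|_\Sigma\le C\eta\|b\|_\Sigma$, after moving $p$ onto $q_1^*\beta$. By Eq. (8), the weighted integrals of the second and third terms are at most $C\eta\tau^3$.

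For the fourth we use $\int|F_b|\,dx\le C\int(\rho+W)\sqrt\rho\,dx\le CM$. This term is then at most $CR^{-2}(M+\sqrt N)$. By Eq. (6), its weighted integral is at most $C\eta\tau^{3/2}$.

Hence $|z(T)-z(0)|\le C\eta\tau^3$. The beam part of $z$ is itself at most $CR^{-2}$. Together with Eq. (9), this gives

$$
\sqrt{2N_a(T)}\;e^{-\Lambda(T)/2}\ \ge\ \tfrac15\,\epsilon\,\ell^{-1/2-\sigma}-C\tau^3\,\ell^{-3/5}\sqrt{\ln\ell} \tag{13}
$$

for every $T$ and every large $\ell=2^j$.

Now fix $m>3/(\frac1{10}-\sigma)$, and choose $\ell$ with $T^m\le\ell<2T^m$. For large $T$, the last term in Eq. (13) is less than half of the term before it. Equation (3) follows with $\nu=2m$. Since $N_a\le C\tau$, we also have $\Lambda(T)\le C\ln T$.

To obtain part (a), divide the reservoir equation by $N_u$ and average over time. Using $\overline{1/N_u}\ge1/\overline{N_u}$ and the upper bound on $N_u$, we find

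$$
\overline{N_a}\ge\frac{r}{\overline g}-\frac{\gamma_u}{\gamma_p}-\frac CT. \tag{14}
$$

For $\gamma_1=0$ we have $\overline g=\Lambda(T)/T\le C\ln T/T$, which gives the stated growth. The number of atoms in a fixed interval is bounded on average, because $\rho\le C(1+W\rho)$ and, by Eq. (4), $\overline L\le r+C/T$.

For part (b), Eq. (4) shows that $N$ is bounded. The reservoir equation then bounds $g$ away from zero. Equations (5) and (3) give

$$
\int_0^T\frac{gN_b+L}{N}\,dt=\ln\frac{N(0)\,e^{\Lambda(T)}}{N(T)}\le\nu\ln T+C ,
$$

so that $\int_0^T(N_b+L)\,dt\le C\ln T$. This bounds $\overline{N_b}$, and also

$$
Q(T)=N_b(T)-N_b(0)+\int_0^T\Big(\gamma_1N_b+2\int W|b|^2dx\Big)dt .
$$

The lower bound on $\overline{N_a}$ follows from Eq. (14), since $\overline g\le\gamma_1+o(1)$. This completes the proof of Theorem 1. ∎

Theorem 1 uses arbitrarily high trap levels, which a simulation does not contain. We therefore ask what survives when only the lowest $D$ levels are kept, as in the projected Gross–Pitaevskii equation [13].

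For this purpose we use a simplified model. We set $\gamma_2=0$ and $\gamma_r>0$, and replace the beam by a fixed, integrable output coupling rate $\kappa(x)\ge0$:

$$
i\partial_ta=\Pi_D\Big[H_a+U_a|a|^2-i\gamma_r|a|^4+\tfrac i2(g-\gamma_1-\kappa)\Big]a. \tag{15}
$$

Here $\Pi_D$ projects onto the retained levels, and the reservoir equation is unchanged. The output flux is $J=\int\kappa|a|^2dx$, and now $L=2\gamma_r\int|a|^6dx$. From here on, overbars denote limits of time averages along any sequence $T\to\infty$ for which they converge.

**Theorem 2.** *There are constants $D_0$ and $C$, depending only on the parameters, such that the following hold for $D\ge D_0$ and Lebesgue almost every initial condition.*

*(a) If $\gamma_1=0$, then*

$$
0.3\,(rD/\gamma_r)^{1/3}\le\overline{N_a}\le4\,(rD/\gamma_r)^{1/3}.
$$

*(b) If $\gamma_1>0$, then $\overline J\le CD^{-1/2}$.*

The exponent in (a) is thus exact, and no assumption on the spectrum of the seed is needed.

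To prove this, note that $\int x^2|a|^2dx\le2DN_a$, so half of the atoms lie in $|x|\le2\sqrt D$. Hölder's inequality then gives $L\ge\gamma_rN_a^3/(64D)$. By the number balance, the set $\mathcal B=\{N_u\ge0,\ N_u+N_a\le S\}$ is forward invariant for every large $S$, and $\overline L\le r$. Jensen's inequality now gives the upper bound in (a).

For the other bounds we use the fact that a flow confined to a bounded region cannot keep expanding volume, as in Ruelle's work on entropy production [14]. The phase space is spanned by $N_u$ and the $D$ complex mode amplitudes. The Hamiltonian terms preserve volume, so the divergence of the flow is

$$
\Delta=D(g-\gamma_1)-\int(\kappa+6\gamma_r|a|^4)P_D\,dx-\gamma_u-\gamma_pN_a .
$$

Define

$$
\Theta=\Delta-(D-1)\frac{\dot N_a}{N_a},\qquad\text{where}\qquad \frac{\dot N_a}{N_a}=g-\gamma_1-\frac{J+L}{N_a}.
$$

The function $\Theta$ is bounded on $\mathcal B$, and the measure $d\lambda=N_a^{1-D}\,d(\text{volume})$ is finite there. The flow is one-to-one and maps $\mathcal B$ into itself. A change of variables therefore gives

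$$
\int_{\mathcal B}\exp\Big(\int_0^T\Theta\,dt\Big)\,d\lambda\le\lambda(\mathcal B).
$$

By Markov's inequality and the Borel–Cantelli lemma, almost every orbit has $\int_0^T\Theta\,dt\le2\ln T$ for all large integers $T$. Hence $\overline\Theta\le0$.

We now use Eq. (10), the inequality $\int|a|^4dx\le(N_aL/2\gamma_r)^{1/2}$, and $\overline L\le r$. The result is

$$
(D-1)\,\overline{\Big(\frac{J+L}{N_a}\Big)}\le\sqrt{2D}\int\kappa\,dx+6\sqrt{\gamma_rrD\,\overline{N_a}}+\gamma_1+\gamma_u+\gamma_p\overline{N_a}. \tag{16}
$$

If $\gamma_1>0$, the number balance gives $\limsup N_a\le r/\min(\gamma_u,\gamma_1)$, independently of $D$. Equation (16) then proves (b).

If $\gamma_1=0$, the average on the left of Eq. (16) is at least $\overline g$, because $\ln N_a$ is bounded above. By Eq. (14), $\overline g\ge r/(\overline{N_a}+\gamma_u/\gamma_p)$. Writing $\overline{N_a}=y\,(rD/\gamma_r)^{1/3}$, with $y\le4$, turns Eq. (16) into

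$$
1\le6y^{3/2}+O(D^{-1/6}).
$$

Since $6^{-2/3}>0.3$, this proves (a). ∎

For the parameters of Ref. [5], the reservoir term $\gamma_p\overline{N_a}$ makes $D_0$ very large. Suppose instead that the reservoir follows the condensate adiabatically, so that $g=r/(N_a+\gamma_u/\gamma_p)$. Then $-\gamma_u-\gamma_pN_a$ in $\Delta$ is replaced by $N_a\,dg/dN_a\ge-g$, and the last two terms of Eq. (16) drop out. Take $r=1600$, $\gamma_r=10^{-7}$ and $\gamma_u=\gamma_p$, as in Ref. [5], with $\gamma_1=\kappa=0$. A mean population as low as the 9500 atoms reported there then requires $D<2000$, apart from a null set of seeds.

Our results do not conflict with simulations over a finite time, and a rough estimate, not used in the proofs, suggests how the two fit together. In quasi-steady operation the gain equals the loss rate per condensate atom. An atom in level $n$ spends a fraction of order $(\mu/n)^{1/2}$ of its time inside a condensate of chemical potential $\mu$. Levels above some multiple of $\mu$ therefore see net gain. Stronger pumping raises $\mu$ and moves this threshold upward, as the spectral group in Ref. [5] does, but never removes it.

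The theorems have limits. The exponent $\nu$ is large, so the proof does not give a realistic onset time. For $\gamma_1=0$ we have not determined how the atoms leaving the trap divide between the beam and recombination. We have also assumed a one-dimensional mean field and a perfectly mixed reservoir. The diffusing reservoirs and localized pumps of Refs. [6–8] are not covered.

In conclusion, three-body recombination cannot stabilize a uniformly pumped atom laser in a harmonic trap, at any pump rate or repulsive interaction strength. Arbitrarily weak noise leads either to runaway of the trapped population or, with background loss, to extinction of the beam. Steady operation requires a further ingredient that discriminates against highly excited atoms, such as a localized pump or a loss that removes them.

---

[1] M.-O. Mewes *et al.*, Phys. Rev. Lett. **78**, 582 (1997); E. W. Hagley *et al.*, Science **283**, 1706 (1999); I. Bloch, T. W. Hänsch, and T. Esslinger, Phys. Rev. Lett. **82**, 3008 (1999).

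[2] N. P. Robins, C. Figl, M. Jeppesen, G. R. Dennis, and J. D. Close, Nature Phys. **4**, 731 (2008).

[3] C.-C. Chen *et al.*, Nature **606**, 683 (2022).

[4] B. Kneer, T. Wong, K. Vogel, W. P. Schleich, and D. F. Walls, Phys. Rev. A **58**, 4841 (1998).

[5] N. Robins, C. Savage, and E. A. Ostrovskaya, Phys. Rev. A **64**, 043605 (2001).

[6] S. A. Haine, J. J. Hope, N. P. Robins, and C. M. Savage, Phys. Rev. Lett. **88**, 170403 (2002).

[7] S. A. Haine and J. J. Hope, Phys. Rev. A **68**, 023607 (2003).

[8] M. Johnsson, S. Haine, and J. J. Hope, Phys. Rev. A **72**, 053603 (2005).

[9] J. Keeling and N. G. Berloff, Phys. Rev. Lett. **100**, 250401 (2008).

[10] J. Sierra, A. Kasimov, P. Markowich, and R.-M. Weishäupl, arXiv:1310.2388.

[11] P. Antonelli and C. Sparber, Comm. Partial Differential Equations **35**, 2310 (2010).

[12] A. Poiret, D. Robert, and L. Thomann, Ann. Henri Poincaré **16**, 651 (2015). The method goes back to R. Salem and A. Zygmund, Acta Math. **91**, 245 (1954).

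[13] M. J. Davis, S. A. Morgan, and K. Burnett, Phys. Rev. Lett. **87**, 160402 (2001).

[14] D. Ruelle, J. Stat. Phys. **85**, 1 (1996).
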